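\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact}{Fact}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pmax}{\overline{p}}
\newcommand{\pimin}{\underline{\pi}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\costs}{[\underline{c},\overline{c}]}
\newcommand{\UCB}{\operatorname{UCB}^T}

\title{Auditing Algorithmic Collusion with One Martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a regulator who audits a pricing algorithm from its logs, knowing neither the seller's cost nor the demand at prices that were not posted. Hartline, Long, and Zhang (2024) proposed a propensity score test for this audit and bounded the number of rounds it needs. This paper gives a short, self-contained proof of their bound. The estimation errors are collected in one matrix, whose Euclidean norm controls the error in regret for all costs and all price remappings at once. One exponential supermartingale bounds that norm. The proof has no union bound and no case analysis, and it treats both tails together. It also covers sellers whose exploration probabilities depend on the history, to whom the original application of Azuma's inequality does not extend.
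\end{abstract}

\section{Introduction}

Competing pricing algorithms can settle on prices above the competitive level \citep{calvano}. In response, \citet{hlz} proposed that a seller be required to show, from logged data, that her calibrated regret is low for some plausible cost. Their test estimates this regret with propensity scores and adds a margin of error. Their main theorem (Theorem~4.1 there) says how many rounds suffice for the test to pass sellers who explore and have low regret, and to fail sellers whose regret is high at every plausible cost.

The original proof splits the regret over pairs of prices, bounds the martingale increments of each pair in three cases, and applies Azuma's inequality to each pair. It then takes one union bound for the upper tail and another for the lower tail. The lower tail needs a further argument, through the endpoints of the cost range, because the inferred cost is random.

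This paper replaces that argument with two steps:
\begin{itemize}
\item (one matrix) The error in the estimated regret is a linear function of one matrix of errors in estimated \emph{demand}. The cost and the remapping enter only through the coefficients. Cauchy--Schwarz removes both before any probability is computed.
\item (one martingale) The matrix is a martingale. Its squared norm, divided by essentially the sum of squares that appears in the test's margin, has a bounded exponential moment. Markov's inequality finishes the proof.
\end{itemize}

The second step also closes a gap. The margin depends on the seller's price distributions, which are random when the seller is learning. The original proof uses the resulting random increment bounds in Azuma's inequality, which needs constants. Section~\ref{sec:test} shows that this substitution is invalid in general and explains why the theorem survives.

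The contributions are thus (1) a proof of about one page, for the same test and with the same constants, that uses no concentration result beyond Hoeffding's lemma; (2) validity of that proof for all adaptive sellers and environments; and (3) as by-products, the asymptotic consistency of the test and a smaller valid margin.

\subsection{Related literature}

The model, the test, and the theorem are due to \citet{hlz}, who build on the inference of preferences from regret by \citet{nst}. Indexing errors by pairs of prices, and the last step from an error bound to the verdict, are also taken from their proof. \citet{hwz} refine the test to allow price distributions without full support; the refined test is not treated here. \citet{survey} surveys the area.

In online learning, controlling calibrated regret by the Euclidean norm of a matrix of pairwise regrets is familiar from \citet{hm}. The variance bound for propensity scores is standard in the analysis of bandit algorithms \citep{auer}.

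In probability, dimension-free tail bounds for vector martingales go back to \citet{ks} and \citet{pinelis}. If the increment bounds were constants, Pinelis's inequality could replace Lemma~\ref{lem:mart} below. That lemma is a variant of the self-normalized inequalities of \citet{dkl} and \citet{aps}. Its proof begins with the one-step expansion of the normalized square used by \citet{dhk}; see \citet{cqrz} for a recent treatment. Self-normalized bounds that exploit small variance appear in \citet{zgs} and \citet{mgr}. No novelty is claimed for these techniques. What is added here is a short form of them that fits the margin of the audit.

\section{Preliminaries}

\subsection{Dynamic Imperfect Price Competition}

Fix one seller and a set $\PP$ of $k$ price levels with maximum $\pmax>0$. Assume $k\ge2$, since with one price all regrets and their estimates are zero. The seller's cost $c_0$ lies in a known range $\costs$. As in the proof of \citet{hlz}, $|p-c|\le\pmax$ for all $p\in\PP$ and $c\in\costs$. This holds, for example, when prices and costs lie in $[0,\pmax]$.

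In round $t=1,\dots,T$, buyers and competitors determine a demand function $x^t:\PP\to[0,1]$, and the seller chooses a distribution $\pi^t$ over $\PP$. Both may depend arbitrarily on the past and on side information. The seller then draws a price $p^t$ from $\pi^t$ and observes $x^t(p^t)$.

Formally, there is a filtration $(\FF_t)$ such that $\pi^t$ and $x^t$ are $\FF_{t-1}$-measurable, while $p^t$ is $\FF_t$-measurable and has law $\pi^t$ given $\FF_{t-1}$. Write $\E_t[\cdot]=\E[\cdot\mid\FF_{t-1}]$.

\subsection{Learning Problem of Sellers}

A seller has learned to price well if no systematic replacement of her prices would have raised her profit by much.

\begin{definition}
The \emph{expected regret} at cost $c$ against a remapping $\sigma:\PP\to\PP$ is
\begin{equation}\label{eq:regret}
ER^T(\sigma,c)=\frac1T\sum_{t=1}^T\sum_{p\in\PP}\pi^t(p)\Big[(\sigma(p)-c)\,x^t(\sigma(p))-(p-c)\,x^t(p)\Big].
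\end{equation}
The seller's \emph{true calibrated regret} is $R^T=\max_\sigma ER^T(\sigma,c_0)$.
\end{definition}

\section{Framework for Regulating Collusion}

The regulator does not know $c_0$ and evaluates the seller at the most favorable cost.

\begin{definition}
The \emph{plausible calibrated regret} is $R^T_*=\min_{c\in\costs}\max_\sigma ER^T(\sigma,c)$.
\end{definition}

Since the identity remapping has zero regret and $c_0\in\costs$, we have $0\le R^T_*\le R^T$.

\begin{definition}\label{def:sample}
Fix a confidence $1-\alpha\in(0,1)$, a target regret level $\rbar>0$, and an exploration requirement $\pimin>0$. A test has \emph{sample complexity at most} $\overline T$ if, for every $T\ge\overline T$, both of the following hold with probability at least $1-\alpha$:
\begin{itemize}
\item if $R^T\le\rbar$ and $\pi^t(p)\ge\pimin$ for all $t$ and $p$, then the seller passes;
\item if $R^T_*\ge2\rbar$, then the seller fails.
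\end{itemize}
\end{definition}

The premises can be random, so they are placed inside the probability. A seller who surely satisfies one of them receives the corresponding verdict with probability at least $1-\alpha$. The second guarantee assumes nothing about exploration.

\section{Empirical Propensity Score Test}\label{sec:test}

The regulator sees $\pi^t$, $p^t$, and $x^t(p^t)$ for each round and estimates the demand at all prices from them.

\begin{definition}
The \emph{propensity score estimator} is $\tilde x^t(p)=x^t(p)/\pi^t(p)$ if $p=p^t$, and $\tilde x^t(p)=0$ otherwise. Define $\widetilde{ER}^T(\sigma,c)$ by \eqref{eq:regret} with $\tilde x^t$ in place of $x^t$, and let $\widetilde R^T=\min_{c\in\costs}\max_\sigma\widetilde{ER}^T(\sigma,c)$.
\end{definition}

\begin{definition}[Empirical propensity score test]
Let
\[
m_t=\frac1{\min_p\pi^t(p)},\qquad W=\sum_{t=1}^T(m_t+1)^2,\qquad L=\log\frac{2k^2}{\alpha},\qquad \delta^T=\frac{k\pmax}{T}\sqrt{2LW},
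\]
with $\delta^T=\infty$ if some $\pi^t$ lacks full support. The seller passes if $\UCB=\widetilde R^T+\delta^T$ is at most $2\rbar$, and fails otherwise.
\end{definition}

\begin{theorem}[\citealp{hlz}]\label{thm:main}
For every horizon $T$, with probability at least $1-\alpha$,
\begin{equation}\label{eq:main}
\big|\widetilde R^T-R^T_*\big|<\delta^T .
\end{equation}
Consequently, the empirical propensity score test has sample complexity at most
\[
\overline T=2\log\frac{2k^2}{\alpha}\cdot\Big(\frac{k\pmax}{\epsilon}\Big)^2\Big(\frac1{\pimin}+1\Big)^2,\qquad\text{where }\epsilon=\rbar/2 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}. The next two remarks concern the original statement and proof, and the new proof does not depend on them.

\paragraph{The value of $\epsilon$.}
The statement in the body of \citet{hlz} leaves $\epsilon$ undefined. The restatement in their appendix has half the target regret level in its place, as above. The other reading, $\epsilon=\rbar$, is false.

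To see this, take $\PP=\{\frac12,1\}$, cost range $\{0\}$, demand $x^t\equiv1$, uniform $\pi^t$, $\pimin=\frac12$, and $\rbar=R^T=\frac14$. For every $T\le1152L$, which is the bound under that reading, $\delta^T\ge\frac14$. If price $1$ is posted $N$ times, the remapping $\sigma\equiv1$ gives $\widetilde R^T\ge\frac{3N}{2T}-\frac12$. The seller therefore fails whenever $N>T/2$. This has probability at least $\frac14$, however small $\alpha$ is.

\paragraph{Random increment bounds.}
For martingale differences with $|Y_t|\le d_t$ and constant $d_t$, Azuma's inequality bounds the probability of $\sum_tY_t\ge(2L\sum_td_t^2)^{1/2}$ by $e^{-L}$. This fails when $d_t$ is only $\FF_{t-1}$-measurable. Let the $Y_t$ be random signs, with $d_t=1$, until their sum first reaches $\sqrt{2Lt}$, and let $Y_t=d_t=0$ afterwards. By the law of the iterated logarithm, the probability then tends to $1$ as $T\to\infty$.

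Propensity scores escape this example because an estimate of size up to $m_t$ has variance at most $m_t$, rather than $m_t^2$. Lemma~\ref{lem:mart} uses this fact.

\medskip
Inequality \eqref{eq:main} also gives the consistency theorem of \citet[Theorem~4.8]{hlz}.

\begin{corollary}\label{cor:consistent}
Run the test at each horizon $T$ with $\alpha=\Theta(T^{-2})$. Almost surely:
\begin{itemize}
\item if $R^T\to0$ and $W=o(T^2/\log T)$, then $\UCB\to0$;
\item if $R^T_*$ does not tend to $0$, then neither does $\UCB$.
\end{itemize}
\end{corollary}

\section{Conclusion}

The accuracy of the propensity score audit follows from a bound on the norm of one martingale, whose definition involves neither costs nor remappings.

The proof shows that the margin can be reduced. It uses the value of $L$ only through the inequality $e^{k-kL/2}\le\alpha$, so $L$ may be replaced by the smaller number $2+\frac2k\log\frac1\alpha$. The test with this margin has sample complexity at most $16k\,(k+\log\frac1\alpha)\,(\pmax/\rbar)^2(1/\pimin+1)^2$. A natural question is how far the dependence on $k$ and $\pimin$ can be lowered by other tests.

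\appendix
\section{Proofs}

\subsection{Theorem \ref{thm:main}}\label{app:main}

Throughout, $\|\cdot\|$ is the Euclidean norm, and a matrix is treated as the vector of its entries.

\begin{fact}[\citealp{hoeffding}]
If $\E X=0$ and $|X|\le b$, then by convexity $\E e^X\le\cosh b\le e^{b^2/2}$.
\end{fact}

\begin{lemma}\label{lem:mart}
Let $k\ge2$. For $t=1,\dots,T$, let $Y_t$ be an $\FF_t$-measurable vector and $m_t$ an $\FF_{t-1}$-measurable number with
\[
\E_tY_t=0,\qquad\|Y_t\|\le m_t,\qquad\E_t\|Y_t\|^2\le km_t .
\]
Put $S_t=\sum_{s\le t}Y_s$, $\;V_t=2kT+\sum_{s\le t}m_s^2$, and $Q_t=\|S_t\|^2/(2V_t)$. Then $\E e^{Q_T}\le e^k$.
\end{lemma}

\begin{proof}
Fix $t$ and let $X=\langle S_{t-1},Y_t\rangle/V_t$ and $b=\|S_{t-1}\|\,m_t/V_t$. Then $V_t$ and $b$ are $\FF_{t-1}$-measurable, $\E_tX=0$, and $|X|\le b$. Expanding $\|S_{t-1}+Y_t\|^2$ and using
\begin{equation}\label{eq:tele}
\frac{m_t^2}{V_t^2}\le\frac{m_t^2}{V_{t-1}V_t}=\frac1{V_{t-1}}-\frac1{V_t}
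\end{equation}
gives
\[
Q_t-Q_{t-1}\le\Big(X-\frac{b^2}2\Big)+\frac{\|Y_t\|^2}{2V_t}.
\]
Both terms on the right are at most $\frac12$, as $b-b^2/2\le\frac12$ and $\|Y_t\|^2\le V_t$. The exponential function has slope less than $4$ on $(-\infty,1]$, so by the Fact,
\[
\E_t\,e^{Q_t-Q_{t-1}}\le\E_t\,e^{X-b^2/2}+\frac{2\,\E_t\|Y_t\|^2}{V_t}\le1+\frac{2km_t}{V_t}\le e^{2km_t/V_t}.
\]
Thus $\exp\big(Q_t-2k\sum_{s\le t}m_s/V_s\big)$ is a supermartingale starting at $1$. Finally, by Cauchy--Schwarz and the telescoping bound \eqref{eq:tele},
\[
2k\sum_{t=1}^T\frac{m_t}{V_t}\le2k\sqrt{\frac{T}{V_0}}=\sqrt{2k}\le k.\qedhere
\]
\end{proof}

\paragraph{Main Result of Theorem \ref{thm:main}.}

\begin{proof}
Recall that $m_t=1/\min_p\pi^t(p)\ge k$. Define the $k\times k$ matrices\footnote{If some $\pi^t$ lacks full support, then $\delta^T=\infty$ and \eqref{eq:main} is trivial. In such a round, set $Y_t=0$ and $m_t=k$. This choice depends only on $\FF_{t-1}$, so the hypotheses of Lemma~\ref{lem:mart} hold in that round, and it changes nothing on the event $\delta^T<\infty$.}
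\[
Y_t(p,q)=\pi^t(p)\big(\tilde x^t(q)-x^t(q)\big),\qquad S_T=\sum_{t=1}^TY_t .
\]

\emph{One matrix.} By \eqref{eq:regret}, for every $\sigma$ and $c$,
\[
T\big(\widetilde{ER}^T(\sigma,c)-ER^T(\sigma,c)\big)=\sum_{p:\,\sigma(p)\ne p}\Big[(\sigma(p)-c)\,S_T(p,\sigma(p))-(p-c)\,S_T(p,p)\Big].
\]
The right side involves at most $2k$ entries of $S_T$, all distinct, with coefficients of absolute value at most $\pmax$. By Cauchy--Schwarz its absolute value is at most $\pmax\sqrt{2k}\,\|S_T\|$. This bound is uniform in $\sigma$ and $c$, so it passes through $\min_c\max_\sigma$:
\[
\big|\widetilde R^T-R^T_*\big|\le\frac{\pmax\sqrt{2k}}T\,\|S_T\|.
\]
Hence \eqref{eq:main} holds whenever $\|S_T\|^2<kLW$.

\emph{One martingale.} Since $\|\pi^t\|\le1$, we have $\|Y_t\|\le\|\tilde x^t-x^t\|$. The entry of $\tilde x^t-x^t$ at the posted price lies in $[0,m_t-1]$ and the others lie in $[-1,0]$, so $\|Y_t\|^2\le(m_t-1)^2+k-1\le m_t^2$. Given $\FF_{t-1}$, the entry at $q$ has mean zero and variance $x^t(q)^2\big(1/\pi^t(q)-1\big)\le m_t$. So $\E_tY_t=0$ and $\E_t\|Y_t\|^2\le km_t$, and Lemma~\ref{lem:mart} applies.

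Because $m_t\ge k$, we have $V_T\le W$. Markov's inequality and $e^2<8\le2k^2$ now give
\[
\Pr\big[\|S_T\|^2\ge kLW\big]\le\Pr\big[Q_T\ge kL/2\big]\le e^{k-kL/2}=\Big(\frac{e^2\alpha}{2k^2}\Big)^{k/2}\le\alpha .
\]

\emph{The verdict.} Whenever \eqref{eq:main} holds,
\begin{equation}\label{eq:sandwich}
R^T_*<\UCB\le R^T_*+2\delta^T .
\end{equation}
If $R^T_*\ge2\rbar$, the left inequality makes the seller fail. If $T\ge\overline T$ and all $\pi^t(p)\ge\pimin$, then $\delta^T\le k\pmax\,(1/\pimin+1)\sqrt{2L/T}\le\rbar/2$. When also $R^T\le\rbar$, the right inequality and $R^T_*\le R^T$ give $\UCB\le2\rbar$, and the seller passes.
\end{proof}

\subsection{Corollary \ref{cor:consistent}}

\begin{proof}
The values of $\alpha$ are summable over $T$. By Borel--Cantelli, \eqref{eq:sandwich} almost surely holds for all large $T$. Since $R^T_*\ge0$, its left inequality gives the second claim. For the first, $L=O(\log T)$, so $W=o(T^2/\log T)$ implies $\delta^T\to0$, and $0\le\UCB\le R^T+2\delta^T\to0$.
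\end{proof}

\end{document}
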